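\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{{\tilde\omega}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\large\bf Noise-Induced Collapse of Attractors for One-Dimensional
Reaction-Diffusion Equations with General Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
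\maketitle

\begin{abstract}
We prove that linear multiplicative white noise of any positive intensity reduces the attractor of a dissipative reaction-diffusion equation on an interval to the closure of the unstable set of zero. The dimension of the random attractor equals the Morse index $n$ of zero, however large the deterministic attractor may be. For nonlinearities independent of the space variable, we show that there are exactly $2n+1$ random equilibria, that they are hyperbolic, and that every solution converges to one of them. We also determine all their connections. No symmetry or concavity of the nonlinearity is assumed. Finally, we show that the random attractors are not lower semicontinuous at zero noise whenever the deterministic attractor has dimension greater than $n$.
\end{abstract}

\section{Introduction}

In this paper we determine the dimension and the internal structure of the random attractor of the Stratonovich equation
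\be\label{eq}
\frac{\partial u}{\partial t}-u_{xx}=f(x,u)+\alpha u\circ\frac{d\omega}{dt},
\quad 0<x<\pi,\qquad u(t,0)=u(t,\pi)=0 .
\ee
Here $\alpha>0$, $\omega$ is a real two-sided Wiener process, and $f$ is a dissipative nonlinearity with $f(x,0)=0$. For instance, $f$ may be any polynomial in $u$ of odd degree at least three with $C^2$ coefficients, negative leading coefficient and no constant term. We denote by $n$ the number of positive Dirichlet eigenvalues of $\partial_x^2+f_u(x,0)$, and assume that zero is not an eigenvalue.

Wang \cite{wan1} constructed tempered random attractors for equations of this type, even on unbounded domains and with time dependent forcing, and proved their upper semicontinuity as $\alpha\to0$. This leaves open how much of the deterministic attractor survives. Lower semicontinuity and persistence of the gradient structure are known for small \emph{bounded} random perturbations \cite{cclo}, a class which excludes \eqref{eq}. For white noise, most of what is known concerns the cubic Chafee-Infante nonlinearity. Caraballo, Langa and Robinson \cite{clr1,clr2} obtained upper and lower bounds of the same order for the dimension, and described the first pitchfork bifurcation; see also \cite{cclr,wan2}. For the cubic equation with a bounded time dependent coefficient, sign-changing analogues of equilibria were studied in \cite{calr,bcv}. The cubic is special, since it is odd and $f(u)/u$ decreases with $|u|$. For general $f$, the number $n$ bounds neither the dimension of the deterministic attractor nor the number of its equilibria.

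Our first goal is to show that noise removes this freedom. We prove in Theorem \ref{thmA} that, for every $\alpha>0$, the random attractor of \eqref{eq} is the closure of the unstable set of zero. It is a Lipschitz graph over the first $n$ Fourier modes, and its dimension is exactly $n$. The lower bound for the dimension comes from the unstable manifold of zero, as in \cite{clr2}. The new point is that there is nothing else in the attractor.

Our second goal is a complete description of the dynamics when $f=f(u)$. We prove in Theorem \ref{thmB} that there are exactly $2n+1$ random equilibria $0,\xi_1^\pm,\dots,\xi_n^\pm$. The equilibrium $\xi_k^\pm$ has $k$ nodal intervals and $k-1$ positive Lyapunov exponents, and its other exponents are negative. Almost surely, all solutions converge exponentially to these equilibria. The connection graph is the one found in \cite{ci,hen} for the deterministic cubic equation, whatever the connection graph of \eqref{eq} is at $\alpha=0$. Both theorems are false without noise. As a consequence, the upper semicontinuity of the attractors cannot in general be improved to continuity (Theorem \ref{thmC}).

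The main difficulty is that the known mechanism for the collapse of attractors of such equations uses the comparison principle and a unique stationary law \cite{cf,cs,fgs}. In \eqref{eq} it applies only to solutions of one sign. The sign-changing solutions that we must identify are unstable, and the condition that a solution never loses a zero involves the future of the noise. We use three ideas instead. First, the projected volumes of the forward images of a shell in the unstable set of zero are summable, by stationarity. Second, with positive probability the whole attractor for one past of the noise fits inside the local unstable disc for an independent past. The zero number then traps solutions in a shrinking shell. Third, when $f=f(u)$, a boundary identity for $u_x$ forces $k-1$ expanding directions along solutions with $k$ nodal intervals.

The comparison of two independent pasts is inspired by the swap condition for order-preserving processes \cite{bs}. The passage from summable lengths to a negative exponent combines the classical Denjoy-Schwartz distortion argument with a variant of Kesten's lemma \cite{kes}. Our linear estimates are a quantitative form of the Floquet theory of \cite{clm}, and we derive them from the positivity discovered in \cite{km}. All the arguments depend on the zero number, and we make no claim for higher space dimensions.

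The paper is organized as follows. Section 2 collects known tools, and Section 3 treats linear equations. Section 4 contains the uniform estimates for \eqref{eq} and the construction of local unstable sets. We compute the dimension of the attractor in Section 5, describe its equilibria and connections in Section 6, and discuss the limit $\alpha\to0$ in Section 7.

\section{Preliminaries}

Let $H=L^2(0,\pi)$ with norm $\|\cdot\|$, and let $X$ be the space of functions in $C^1[0,\pi]$ vanishing at both ends. Put $\ell(w)=w'(0)$ for $w\in X$. We write $\dist$ for the Hausdorff semidistance in $H$. Let $e_m=\sqrt{2/\pi}\sin mx$, and let $P_k$ be the orthogonal projection onto $E_k={\rm span}\{e_1,\dots,e_k\}$, with $E_0=\{0\}$.

For a continuous $w\ne0$, let $N(w)$ be one plus the number of its sign changes, and put $N(0)=0$. We call $w\in X$ \emph{simple} if $|w|+|w'|>0$ on $[0,\pi]$. The simple functions form the disjoint open subsets
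$$
O_k^\pm=\{w\in X:\ w\text{ is simple},\ N(w)=k,\ \pm\ell(w)>0\}
$$
of $X$. The space $E_k$ consists of the functions $Q(\cos x)\sin x$ with $Q$ a polynomial of degree less than $k$. Since the roots of $Q$ can be prescribed, we have the classical facts
\be\label{sh}
w\in E_k\ \Rightarrow\ N(w)\le k,\qquad\quad 1\le N(w)\le k\ \Rightarrow\ P_kw\neq0 .
\ee
Consider, for a bounded function $c$, the linear equation
\be\label{lin}
w_t=w_{xx}+c(t,x)w,\qquad w(t,0)=w(t,\pi)=0 .
\ee
The following result is due to Matano \cite{mat} and Angenent \cite{ang}.

\begin{prop}\label{zero}
Let $w$ solve \eqref{lin} on $[t_0,t_1]$, where $w(t_0)\ne0$ is continuous and vanishes at both ends. Then $N(w(t))$ is nonincreasing on $[t_0,t_1]$, and $1\le N(w(t))<\infty$ for $t>t_0$. In $(t_0,t_1)$ the function $w(t)$ is simple except at isolated times, and across each of these times $N(w(t))$ strictly decreases.
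\end{prop}

Thus a nonzero solution stays in one set $O_k^\pm$ on any open time interval where $N$ is constant. Also, a nonzero solution on $\R$ which at each time is a limit in $X$ of elements of $O_k^+$ lies in $O_k^+$ at its simple times, and hence at all times.

We need two facts on the Brouwer degree for an open ball $B\subset\R^k$. A continuous injection $h:\bar B\to\R^k$ is open on $B$ and has degree $\pm1$ at each point of $h(B)$. If $F:\bar B\times[0,1]\to\R^k$ is continuous, has no zero on $\partial B\times[0,1]$, and $F(\cdot,0)$ has nonzero degree at $0$, then some connected set of zeros of $F$ meets both $B\times\{0\}$ and $B\times\{1\}$ \cite{ls}.

Let $\Omega=\{\omega\in C(\R,\R):\omega(0)=0\}$, with the completed Wiener measure $\PP$ and the shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The map $\theta_1$ is mixing. If $\PP(G)>0$, then almost surely $\theta_j\omega\in G$ for a set of integers $j$ of density $\PP(G)$ in each time direction. We refer to this as \emph{recurrence}. In particular, a nonnegative random variable $Y$ either vanishes almost surely, or almost surely satisfies $\limsup Y(\theta_j\omega)>0$ both as $j\to\infty$ and as $j\to-\infty$. Almost sure statements will be used simultaneously for all integer shifts of $\omega$.

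Finally, we record an elementary continuation argument.

\begin{lem}\label{boot}
Let $r,g,h\ge0$ be bounded measurable functions on $[0,T]$ such that
$$
r(t)\le r(0)h(t)\exp\Big(\int_0^tg\,r^{1/2}\Big)\quad\text{on }[0,T],\qquad
r(0)^{1/2}\int_0^Tg\,h^{1/2}\le\frac12 .
$$
Then $r\le 3r(0)h$ on $[0,T]$.
\end{lem}

\begin{proof}
As long as the continuous function $\int_0^tg\,r^{1/2}$ is at most $1$, it is at most $\sqrt e/2<1$. So it never reaches $1$.
\end{proof}

\section{Nodal Estimates for Linear Equations}

In this section we relate the zero number of a solution of \eqref{lin} to its growth. The coefficients arising from \eqref{eq} are not uniformly bounded in time, so we need explicit constants. Let $m(t)\ge1$ be any number with
$$
\int_{t-2}^{t+2}\|c(r)\|_\infty\,dr\le m(t),\qquad \sup_{|r-t|\le2}\|c(r)\|_\infty\le e^{m(t)} .
$$
The letter $C$ denotes constants depending only on $k$. Let $U(t,s)$ be the solution operator of \eqref{lin} on $H$, and let $\sigma_1(t,s)\ge\sigma_2(t,s)\ge\cdots$ be its singular values. We add a superscript $c$ when necessary. The adjoint operators solve an equation of the same form in reversed time, so every estimate below has an adjoint version.

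Let $S_k=\{0<x_1<\dots<x_k<\pi\}$. The formula $w_1\wedge\dots\wedge w_k=\det(w_i(x_j))$ identifies $\Lambda^kH$ isometrically with $L^2(S_k)$. The operator $U_k=\Lambda^kU$ has norm $\sigma_1\cdots\sigma_k$; we put $U_0=1$. Since an antisymmetric function vanishes when two variables agree, $U_k$ is the solution operator of
$$
\Psi_t=\Delta\Psi+\sum_{j=1}^kc(t,x_j)\Psi\ \text{ in }S_k,\qquad \Psi=0\ \text{ on }\partial S_k .
$$
By the comparison principle, for $\Psi\ge0$,
\be\label{comp}
0\le U^c_k(t,s)\Psi\le\exp\Big(k\int_s^t\|c-\tilde c\|_\infty\Big)U_k^{\tilde c}(t,s)\Psi .
\ee
The norm of a positive operator can be computed on nonnegative functions, and $\sigma_k=\|U_k\|/\|U_{k-1}\|$. Hence
\be\label{dis}
|\log\sigma_k^c(t,s)-\log\sigma_k^{\tilde c}(t,s)|\le2k\int_s^t\|c-\tilde c\|_\infty .
\ee
The normalized ground state of the Dirichlet Laplacian on $S_k$ is
$$
\Psi_k=|e_1\wedge\dots\wedge e_k|=C\prod_j\sin x_j\prod_{i<j}(\cos x_i-\cos x_j).
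$$

\begin{lem}\label{ker}
If $\Psi\ge0$ and $[r,r+1]\subset[t-2,t+2]$, then
\be\label{har}
e^{-Cm(t)}\langle\Psi,\Psi_k\rangle\Psi_k\le U_k(r+1,r)\Psi\le e^{Cm(t)}\langle\Psi,\Psi_k\rangle\Psi_k .
\ee
Moreover,
\be\label{top}
\|U_k(t,s)\Psi_k\|\ge e^{-Cm(s)}\|U_k(t,s)\|\qquad\text{for }s\le t,
\ee
\be\label{sub}
\sigma_k(t,s)\le e^{Cm(r)}\sigma_k(t,r)\sigma_k(r,s)\qquad\text{for }s+1\le r\le t .
\ee
\end{lem}

\begin{proof}
The Dirichlet eigenfunctions on $S_k$ are $e_{i_1}\wedge\dots\wedge e_{i_k}$ with $i_1<\dots<i_k$. Write $e_i=Q_i(\cos x)\sin x$, where $\deg Q_i<i$ and $|Q_i|\le i$ on $[-1,1]$. The quotient of an eigenfunction by $\Psi_k$ is, up to a constant, a determinant of divided differences of the $Q_{i_j}$. By Markov's inequality for polynomials it is bounded by $Ci_k^{\,C}$. The eigenfunction expansion therefore bounds the heat kernel of $S_k$, at every positive time, by a multiple of $\Psi_k(x)\Psi_k(y)$. By \cite[Theorem 3.2]{ds}, such upper bounds imply lower bounds of the same form. Now \eqref{har} follows from \eqref{comp}.

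If $t\le s+1$, both norms in \eqref{top} lie between $e^{-Cm(s)}$ and $e^{Cm(s)}$ by \eqref{comp}. If $t>s+1$, we use \eqref{har} to get
$$
|U_k(s+1,s)\Psi|\le e^{Cm(s)}\|\Psi\|\,U_k(s+1,s)\Psi_k
$$
for every $\Psi$, and then apply the positive operator $U_k(t,s+1)$.

For $\Psi\ge0$, \eqref{har} gives $U_{k-1}(r,s)\Psi\ge e^{-Cm(r)}\|U_{k-1}(r,s)\Psi\|\Psi_{k-1}$. By \eqref{top},
$$
\|U_{k-1}(t,s)\|\ge e^{-Cm(r)}\|U_{k-1}(t,r)\|\,\|U_{k-1}(r,s)\| .
$$
Dividing $\|U_k(t,s)\|\le\|U_k(t,r)\|\,\|U_k(r,s)\|$ by this inequality yields \eqref{sub}.
\end{proof}

\begin{lem}\label{nod}
Let $w$ be a continuous solution of \eqref{lin} and let $s\le t$.
\begin{itemize}
\item[(i)] If $N(w(s-1))\le k$, then $\|w(t)\|\ge e^{-Cm(s)}\sigma_k(t,s)\|w(s)\|$.
\item[(ii)] If $N(w(t+1))\ge k$, then $\|w(t)\|\le e^{Cm(t)}\sigma_k(t,s)\|w(s)\|$.
\item[(iii)] If $N(w(t-2))\le k$, then $\|w(t)\|_X\le e^{Cm(t)}\|P_kw(t)\|$. Here only the values of $c$ on $[t-2,t]$ matter.
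\item[(iv)] If $N(w)=k$ on $[t-1,t+1]$, then $\|w(t)\|\le e^{Cm(t)}|\ell(w(t))|$.
\item[(v)] Let $\tilde w$ solve \eqref{lin} with another coefficient admitting the same $m(t)$. If $N(w(t-1))\le k<N(\tilde w(t+1))$, then $\|w(t)\|+\|\tilde w(t)\|\le e^{Cm(t)}\|w(t)-\tilde w(t)\|$.
\item[(vi)] For every $\eps>0$ there is $L=L(\eps,k)$ such that, if $N(w(L))\ge k$ and $\int_0^L\|c-\mu\|_\infty\le1/L$ for a constant $\mu$, then $\|P_{k-1}w(0)\|\le\eps\|w(0)\|$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $w\neq0$. For a finite-dimensional subspace $F$, let $\hat F$ be the wedge product of an orthonormal basis. We first make two constructions.

Suppose $N(w(s-1))\le k$. Cut $(0,\pi)$ into $k$ consecutive intervals, on each of which $w(s-1)$ has one sign and is not identically zero. The restrictions of $|w(s-1)|$ to these intervals span a space $F$ containing $w(s-1)$. Their wedge product is nonnegative, because their supports are ordered. By \eqref{har}, the spaces $F(r)=U(r,s-1)F$ have dimension $k$ and satisfy
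\be\label{F}
w(r)\in F(r),\qquad \hat F(r)\ge e^{-Cm(r)}\Psi_k\qquad(r\ge s).
\ee

Suppose $N(w(t+1))\ge k$. There are $k-1$ disjoint open intervals on each of which $w(t+1)$ takes both signs. Each of them supports a nonzero nonnegative function orthogonal to $w(t+1)$. Let $V$ be the span of these functions, and put $V(r)=U(t+1,r)^*V$. Then $\dim V(r)=k-1$ and
\be\label{V}
w(r)\perp V(r),\qquad \hat V(r)\ge e^{-Cm(r)}\Psi_{k-1}\qquad(r\le t).
\ee
For $k=1$ we read $\hat V=\Psi_0=1$.

(i) Take $w(s)/\|w(s)\|$ as the first vector of an orthonormal basis of $F(s)$. By \eqref{F} and \eqref{top},
$$
e^{-Cm(s)}\|U_k(t,s)\|\le\|U_k(t,s)\hat F(s)\|\le\frac{\|w(t)\|}{\|w(s)\|}\|U_{k-1}(t,s)\| .
$$

(ii) Put $\hat w=w/\|w\|$. Since $w(t)\perp V(t)$, the determinant defining the following inner product is block triangular:
$$
\|U_k(t,s)\|\ge\big\langle U_k(t,s)(\hat V(s)\wedge\hat w(s)),\hat V(t)\wedge\hat w(t)\big\rangle
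=\frac{\|w(t)\|}{\|w(s)\|}\|U_{k-1}(t,s)^*\hat V(t)\| .
$$
The last norm is at least $e^{-Cm(t)}\|U_{k-1}(t,s)\|$, by \eqref{V} and the adjoint version of \eqref{top}.

(v) Construct $F(t)$ for $w$, and a $k$-dimensional $V(t)$ for $\tilde w$. Let $\Pi$ be the orthogonal projection onto $V(t)$. The singular values of $\Pi|_{F(t)}$ are at most one, and their product is $\langle\hat F(t),\hat V(t)\rangle\ge e^{-Cm(t)}$. Hence
$$
\|w(t)\|\le e^{Cm(t)}\|\Pi w(t)\|=e^{Cm(t)}\|\Pi(w(t)-\tilde w(t))\| ,
$$
which implies (v).

(iii) Replace $c$ by zero outside $[t-2,t]$. The preceding argument with $E_k$ in place of $V(t)$ gives $\|w(t)\|\le e^{Cm(t)}\|P_kw(t)\|$. Duhamel's formula gives $\|w(t)\|_X\le e^{Cm(t)}\|w(t-1)\|$. Finally, $\|w(t-1)\|\le e^{Cm(t)}\|w(t)\|$ by (i) and \eqref{dis}.

(iv) Both \eqref{F} and \eqref{V} hold at time $t$. Regard the determinant $\hat F(t)$ as a function on $[0,\pi]^k$, and put
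$$
g(x)=\int_{S_{k-1}}\hat F(t)(x,y)\,\hat V(t)(y)\,dy .
$$
Expand the determinant along the entries containing $x$, using an orthonormal basis that starts with $\pm\hat w(t)$. As $w(t)\perp V(t)$, only one term survives, and $g=\beta\hat w(t)$ with $|\beta|\le1$. Both $\hat F(t)$ and $\Psi_k$ vanish at $x=0$. So \eqref{F} gives $\partial_x\hat F(t)(0,y)\ge e^{-Cm(t)}\partial_x\Psi_k(0,y)>0$ for $y\in S_{k-1}$. Therefore $g'(0)\ge e^{-Cm(t)}$, which proves (iv).

(vi) Construct $V$ at time $L$. By \eqref{har} with $c=0$ and the spectral gap, $e^{L\Delta}\Psi/\|e^{L\Delta}\Psi\|\to\Psi_{k-1}$ as $L\to\infty$, uniformly over nonzero $\Psi\ge0$. By \eqref{comp}, $\langle\hat V(0),\Psi_{k-1}\rangle$ is then arbitrarily close to $1$ for large $L$. So all principal angles between $V(0)$ and $E_{k-1}$ are small. Since $w(0)\perp V(0)$, the assertion follows.
\end{proof}

\section{Uniform Estimates and Local Unstable Sets}

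From now on, $f\in C^2([0,\pi]\times\R)$ satisfies, for some positive constants $q$, $a_1$ and $a_2$,
\be\label{f1}
f(x,0)=0,\qquad uf(x,u)\le a_2u^2-a_1|u|^{q+2},
\ee
\be\label{f2}
f_u(x,u)\le a_2,\qquad |f_u(x,u)|+|f_{uu}(x,u)|\le a_2(1+|u|^q).
\ee
Let $\mu_1>\mu_2>\cdots$ be the Dirichlet eigenvalues of $\partial_x^2+f_u(x,0)$, and put $\mu_0=\infty$. We assume that, for some $n\ge0$,
\be\label{f3}
\mu_n>0>\mu_{n+1}.
\ee
Conditions \eqref{f1}-\eqref{f3} and $\alpha>0$ are assumed in all the lemmas below. Constants $C$ depend only on $f$ and $k$, and in particular not on $\alpha$.

Put $z(t)=e^{-\alpha\omega(t)}$. As usual, $u$ is a solution of \eqref{eq} for the path $\omega$ if $y=zu$ solves
$$
y_t=y_{xx}+zf(x,z^{-1}y)
$$
with Dirichlet conditions. This problem is well posed in $H$ and defines a continuous cocycle, as in \cite{wan1}. After its initial time, a solution is continuous with values in $X$, and depends continuously in $X$ on its initial value in $H$. A solution defined on $\R$ is called \emph{complete}. If $u$ and $v$ are solutions, then $z(u-v)$ solves \eqref{lin} with
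\be\label{c}
c=\int_0^1f_u\big(x,v+r(u-v)\big)\,dr\le a_2 .
\ee
Define
$$
\rho(t)=1+\alpha\sup\{|\omega(r)-\omega(r')|:\ r,r'\in[j-4,j+4]\},\qquad j=\lfloor t\rfloor .
$$
For every $K$ the variable $e^{K\rho(0)}$ is integrable, so $e^{K\rho(t)}=o(|t|)$ almost surely.

\begin{lem}\label{apr}
Let $u$ and $v$ be solutions on $[t-4,\infty)$. Then $\|u(r)\|_{C^{1,1/4}}\le e^{C\rho(t)}$ for $|r-t|\le2$. For the coefficient \eqref{c} one may take $m(r)=C\rho(t)$ whenever $|r-t|\le1$.
\end{lem}

\begin{proof}
Let $\beta(r)=e^{q(a_2r+\alpha\omega(r))}$. By \eqref{f1} and comparison with a spatially constant supersolution, a solution on $[s,\infty)$ satisfies
\be\label{ode}
\|u(r)\|_\infty^q\le\frac{\beta(r)}{qa_1\int_s^r\beta}=\frac1{qa_1}\frac d{dr}\log\int_s^r\beta .
\ee
With $s=t-4$ we obtain $\|u\|_\infty\le e^{C\rho(t)}$ on $[t-3,t+3]$ and $\int_{t-3}^{t+3}\|u\|^q_\infty\le C\rho(t)$. The lemma follows from \eqref{f2} and Duhamel's formula.
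\end{proof}

By Lemma \ref{apr}, solutions on $[-T_i,\infty)$ with $T_i\to\infty$, for paths $\omega_i\to\omega$, have a subsequence converging in $X$ at every time to a complete solution for $\omega$. Therefore
$$
\cA_\alpha(\omega)=\{u(0):\ u\text{ is a complete solution for }\omega\}
$$
is compact, invariant and tempered, and pullback attracts all of $H$. It is thus the tempered random attractor of \eqref{eq} in the sense of \cite{wan1}.

The pairs $(\omega,u)$ with $u$ complete form a closed subset of $\Omega\times C(\R,H)$, and the families of solutions used below have Borel graphs. Events and suprema defined from them are measurable by the projection theorem. For a family $\cS$ of solutions we write $\cS(t)=\{u(t):u\in\cS\}$, and we indicate the path by a superscript when needed.

Throughout, $(\omega,\tom)$ denotes a pair of Wiener paths with a \emph{common future and independent pasts}: they agree on $[0,\infty)$, and this common part and the two restrictions to $(-\infty,0]$ are independent. Put
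$$
R(\omega)=\sup\{\|u(0)\|_X:\ u\text{ is a solution on }[-2,\infty)\text{ for }\omega\}.
$$

\begin{lem}\label{reset}
For every positive random variable $\eps$, we have $\PP(R(\omega)<\eps(\tom))>0$.
\end{lem}

\begin{proof}
By \eqref{ode} with $s=-2$, the norm $\|u(-1)\|_\infty$ is bounded by a function of the increments of $\omega$ on $[-2,-1]$. Since $\alpha>0$, this function is arbitrarily small with positive probability. The solution map from time $-1$ to time $0$ is independent of it, is continuous from $H$ to $X$, and fixes zero. Thus $\PP(R<\eta)>0$ for every constant $\eta>0$. It remains to note that $R(\omega)$ is independent of $\tom$.
\end{proof}

Let $\sigma_k[u](t,s)=z(s)z(t)^{-1}\sigma_k^{f_u(\cdot,u)}(t,s)$ be the singular values of the linearization of \eqref{eq} along $u$. For solutions $u,v$ on $[s-4,\infty)$ and $t\ge s$, put
$$
d(t)=\|u(t)-v(t)\|,\qquad D(t,s)=\int_s^te^{C\rho}\|u-v\|_\infty .
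$$
If the constant in $D$ is large enough, Lemmas \ref{nod} and \ref{apr} and \eqref{dis} give
\be\label{low}
d(t)\ge e^{-C\rho(s)-D(t,s)}\sigma_k[u](t,s)\,d(s)\qquad\text{if }N((u-v)(s-1))\le k,
\ee
\be\label{upp}
d(t)\le e^{C\rho(t)+D(t,s)}\sigma_k[u](t,s)\,d(s)\qquad\text{if }N((u-v)(t+1))\ge k .
\ee
Interpolation with Lemma \ref{apr} gives $D(t,s)\le\int_s^te^{C\rho}d^{1/2}$ with a larger $C$. It also shows that exponential convergence of $u-v$ to zero in $H$ implies the same in $X$.

A \emph{random equilibrium} is a measurable map $\zeta:\Omega\to H$ such that $\zeta(t):=\zeta(\theta_t\omega)$ is almost surely a complete solution. Its Lyapunov exponents
$$
\lambda_k(\zeta)=\lim_{t\to\infty}\frac1t\log\sigma_k[\zeta](t,0)=\lim_{t\to\infty}\frac1t\log\sigma_k[\zeta](0,-t)
$$
exist almost surely and are constant, by Kingman's theorem applied to $\log\|U_k\|$. They are finite by \eqref{dis} and Lemma \ref{apr}. Clearly $\lambda_k(0)=\mu_k$.

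\begin{lem}\label{loc}
Let $\zeta$ be a random equilibrium with $\lambda_k(\zeta)\ne0$, and put $\gamma=|\lambda_k(\zeta)|/2$. There is a positive random variable $\delta$ such that, almost surely, the following holds for all $t\ge0$ and all solutions $u$ with $\|u(0)-\zeta(0)\|\le\delta$.
\begin{itemize}
\item[(i)] If $\lambda_k(\zeta)<0$, $u$ is defined on $[-4,\infty)$ and $N((u-\zeta)(t+1))\ge k$, then $\|(u-\zeta)(t)\|\le e^{-\gamma t}$. In this case, for $\zeta=0$, the variable $\delta$ depends only on $\omega|_{[-4,\infty)}$.
\item[(ii)] If $\lambda_k(\zeta)>0$, $u$ is defined on $[-t-4,\infty)$ and $N((u-\zeta)(-t-1))\le k$, then $\|(u-\zeta)(-t)\|\le e^{-\gamma t}$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), use \eqref{upp} and Lemma \ref{boot} with $g(t)=e^{C\rho(t)}$ and $h(t)=g(t)\sigma_k[\zeta](t,0)$. For (ii), use \eqref{low} and Lemma \ref{boot} in reversed time, with $g(t)=e^{C\rho(-t)}$ and $h(t)=g(t)/\sigma_k[\zeta](0,-t)$. In both cases $t^{-1}\log h(t)\to-2\gamma$. So we can choose $\delta$ such that $\delta^{1/2}\int_0^\infty gh^{1/2}\le1/2$ and $3\delta h(t)\le e^{-\gamma t}$ for all $t$.
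\end{proof}

The first effect of the noise is a bound on the zero number in the attractor.

\begin{lem}\label{len}
Almost surely, every complete solution satisfies $N(u)\le n$ on $\R$, and every solution with $N(u(t))>n$ for all large $t$ tends to zero exponentially.
\end{lem}

\begin{proof}
Take $\delta$ from Lemma \ref{loc}(i) with $\zeta=0$ and $k=n+1$. Then $\delta(\theta_4\omega)$ depends only on the future of $\omega$. By Lemma \ref{reset}, the event $G=\{2e^{4a_2+\alpha\omega(4)}R(\omega)<\delta(\theta_4\omega)\}$ has positive probability. Suppose $\theta_j\omega\in G$ and $u$ is a solution on $[j-2,\infty)$. By \eqref{c}, $\|u(j+4)\|\le\delta(\theta_{j+4}\omega)$. Hence
$$
\|u(t)\|\le e^{-\gamma(t-j-4)}\qquad\text{if }t\ge j+4\text{ and }N(u(t+1))>n .
$$
By recurrence this proves the second assertion. If $u$ is complete and $N(u(t+1))>n$, we let $j\to-\infty$ and obtain $u(t)=0$, a contradiction.
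\end{proof}

\begin{lem}\label{uns}
Let $\lambda_k(\zeta)>0$, and let $\delta$ be as in Lemma \ref{loc}(ii). There is a positive random variable $r_0$ such that, almost surely:
\begin{itemize}
\item[(i)] for each $y\in E_k$ with $\|y\|\le r_0$ there is a complete solution $u$ with $N(u-\zeta)\le k$ on $\R$ and $P_k(u-\zeta)(0)=y$;
\item[(ii)] for each real $\eta$ with $0<|\eta|\le r_0$ there is a complete solution $u$ with $N(u-\zeta)=k$ on $\R$ and $\ell((u-\zeta)(0))=\eta$.
\end{itemize}
Every complete solution with the properties in (i) or (ii) satisfies $\|(u-\zeta)(0)\|\le\delta$, and so $u-\zeta\to0$ exponentially as $t\to-\infty$.
\end{lem}

\begin{proof}
Put $r_0=\delta e^{-C\rho(0)}$. The last assertion follows from Lemma \ref{nod}(iii) and (iv).

For $\phi$ in the closed unit ball of $E_k$ and an integer $T>4$, let $u_\phi$ be the solution with $u_\phi(-T)=\zeta(-T)+\phi$. Put $w_\phi=u_\phi-\zeta$. The number $\min_{\|\phi\|=1}\|w_\phi(-T+4)\|$ is a positive random variable evaluated at $\theta_{-T}\omega$. By recurrence it exceeds $e^{-\gamma(T-4)}$ for arbitrarily large $T$. For such $T$, Lemma \ref{loc}(ii) and \eqref{sh} give
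\be\label{far}
\|w_\phi(0)\|>\delta\qquad\text{whenever }\|\phi\|=1 .
\ee
The map $\phi\mapsto P_kw_\phi(0)$ fixes zero, and it is injective by \eqref{sh} and Proposition \ref{zero}. On the unit sphere its norm exceeds $r_0$. So its image contains the closed ball of radius $r_0$. Letting $T\to\infty$ along a subsequence proves (i).

For (ii), suppose $\eta>0$; for $\eta<0$ replace $e_k$ by $-e_k$. Define
$$
F(y,\tau)=P_{k-1}w_\phi(T),\qquad\phi=y+\tau\sqrt{1-\|y\|^2}\,e_k,
$$
for $y\in E_{k-1}$, $\|y\|\le1$ and $0\le\tau\le1$. By \eqref{sh}, $F$ has no zero with $\|y\|=1$, and $F(\cdot,0)$ is injective with $F(0,0)=0$. Hence a connected set of zeros of $F$ joins $\phi=0$ to $\|\phi\|=1$. For $k=1$ this is trivial.

At a zero with $\phi\neq0$ we have $N(\phi)\le k\le N(w_\phi(T))$, so $N(w_\phi)=k$ on $[-T,T]$. Moreover $\phi=Q(\cos x)\sin x$, where $Q$ has positive leading coefficient and all its roots in $(-1,1)$. Thus $\phi\in O_k^+$, and therefore $w_\phi(0)\in O_k^+$. By \eqref{far} and Lemma \ref{nod}(iv), $\ell(w_\phi(0))$ runs along the connected set from $0$ to a value greater than $r_0$. So it takes the value $\eta$. Letting $T\to\infty$ and using the remark after Proposition \ref{zero}, we obtain (ii).
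\end{proof}

\section{Dimension of Random Attractors}

In this section we prove that the \emph{difference} of two complete solutions has at most $n$ nodal intervals. Fix $1\le k\le n$, and let $\delta$ and $r_0$ be given by Lemmas \ref{loc}(ii) and \ref{uns} for $\zeta=0$. Define
\begin{gather*}
\cE_k=\{u\text{ complete}:\ N(u)\le k\text{ on }\R\},\\
\cW_k=\{u\in\cE_k:\ \|u(t)\|\to0\text{ as }t\to-\infty\},\qquad \cB_k=\cE_k\setminus\cW_k .
\end{gather*}
By Lemma \ref{loc}(ii) and recurrence, the convergence in $\cW_k$ is exponential, and $\|u(0)\|>\delta$ for all $u\in\cB_k$.

\begin{lem}\label{wk}
Almost surely, $N(u-v)\le k$ on $\R$ for all $u\in\cW_k$ and $v\in\cE_k$.
\end{lem}

\begin{proof}
Suppose $N((u-v)(t+1))>k$ for some $t$. Lemma \ref{nod}(v), applied to $zv$ and $z(v-u)$, gives $\|v(s)\|\le e^{C\rho(s)}\|u(s)\|$ for $s\le t$. So $v\in\cW_k$ as well. The coefficients \eqref{c} for $u-0$, $v-0$ and $u-v$ then satisfy $\int_{-\infty}^t\|c-f_u(\cdot,0)\|_\infty<\infty$. By \eqref{dis} and Lemma \ref{nod}(i) and (ii), there is $M$ such that, for all $s\le t$,
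$$
M^{-1}e^{\mu_{k+1}s}\le z(s)\|u(s)-v(s)\|\le z(s)\big(\|u(s)\|+\|v(s)\|\big)\le Me^{C\rho(s)+\mu_ks}.
$$
Since $\mu_k>\mu_{k+1}$, this is impossible as $s\to-\infty$.
\end{proof}

In particular, $u\mapsto P_ku(t)$ is injective on $\cW_k$ for every $t$. The next lemma will be used with $(\cG,\Pi)=(\cW_k,P_k)$, and again in Section 6. We write $|\cdot|$ for Lebesgue measure.

\begin{lem}\label{mass}
Let $\cG^\omega\subset\cW_k^\omega$ be a family with Borel graph such that $u\in\cG^\omega$ if and only if $u(1+\cdot)\in\cG^{\theta_1\omega}$. Let $\Pi$ be a bounded linear map from $X$ to a Euclidean space, and suppose that $u\mapsto\Pi u(0)$ is almost surely injective on $\cG$. Then almost surely, for all $\eps>0$ and $K>0$, the shell $\cS=\{u\in\cG:\eps\le\|u(0)\|\le\delta\}$ satisfies
$$
\sum_{j\ge0}e^{K\rho(j)}|\Pi\cS(j)|<\infty .
$$
\end{lem}

\begin{proof}
It is enough to treat fixed $\eps$ and $K$. For $i\in\mathbb Z$ let
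$$
\cG_i=\{u\in\cG:\ \|u(i)\|\ge\eps,\ \|u(l)\|<\eps\text{ for all integers }l<i\}.
$$
The sets $\Pi\cG_i(0)$ are disjoint, and by Lemma \ref{apr} they lie in a ball of radius $\|\Pi\|e^{C\rho(0)}$. By stationarity, for each $i$,
$$
\EE\sum_{j\in\mathbb Z}e^{K\rho(j)}|\Pi\cG_i(j)|
=\EE\Big(e^{K\rho(0)}\sum_{j\in\mathbb Z}|\Pi\cG_{i-j}(0)|\Big)<\infty .
$$
Every $u\in\cS$ satisfies $\|u(-t)\|\le e^{-\gamma t}$ for $t\ge0$. So $\cS$ is covered by finitely many of the $\cG_i$.
\end{proof}

For $r>0$ let $B_r$ be the open ball of radius $r$ in $E_k$, and put
$$
\cD_r=\{u\in\cW_k:\|P_ku(0)\|\le r\},\qquad\Sigma_r=\{u\in\cW_k:\|P_ku(0)\|=r\}.
$$
By Lemmas \ref{uns} and \ref{wk}, for $r\le r_0$ the set $\cD_r$ is compact, and $u\mapsto P_ku(0)$ maps it homeomorphically onto $\bar B_r$. Define $h_t:\bar B_{r_0}\to E_k$ by $h_t(P_ku(0))=P_ku(t)$ for $u\in\cD_{r_0}$. These maps are injective, fix zero, and are jointly continuous in $t$ and their argument.

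\begin{lem}\label{trap}
Almost surely the following holds for solutions on $[0,\infty)$.
\begin{itemize}
\item[(i)] Let $\cK\subset X$ be compact, with $1\le N\le k$ on $\cK$. There is $\eps>0$ such that $u(0)\in\cK$ and $\|v(0)\|\le\eps$ imply $1\le N((u-v)(t))\le k$ for all $t\ge1$.
\item[(ii)] There is $\eps_0(\omega)>0$ such that $\|v(0)\|\le\eps_0$ implies, for all $t\ge1$,
$$
P_kv(t)\in h_t(B_{r_0}),\qquad 1\le N((u-v)(t))\le k\quad\text{for all }u\in\Sigma_{r_0}.
$$
\end{itemize}
\end{lem}

\begin{proof}
A solution starting in $\cK$ is simple, with $N\le k$, at some time in $(0,1)$. At that time the same is true of $u-v$, provided $u(0)$ is close to the given initial value and $v(0)$ is small. Compactness and Proposition \ref{zero} give (i).

Apply (i) to $\cK=\Sigma_{r_0}(0)$. Decrease $\eps$ so that $P_kv(1)$ belongs to the neighborhood $h_1(B_{r_0})$ of zero. By \eqref{sh}, $P_kv(t)\notin h_t(\partial B_{r_0})$ for $t\ge1$. So the degree of $h_t$ on $B_{r_0}$ at $P_kv(t)$ remains equal to $\pm1$, and (ii) follows.
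\end{proof}

We now compare two pasts of the noise. This is the key step of the paper.

\begin{lem}\label{key}
Almost surely:
\begin{itemize}
\item[(i)] $N(u-v)\le k$ on $\R$ for all $u,v\in\cE_k$;
\item[(ii)] if two solutions satisfy $N(u),N(v)\le k<N(u-v)$ for all large times, then $\|u(j)-v(j)\|\to0$ as the integer $j\to\infty$;
\item[(iii)] $P_k\cW_k(0)$ is dense in $P_k\cE_k(0)$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the pair $(\omega,\tom)$, and mark objects belonging to $\tom$ by a tilde. On $[0,\infty)$ both paths give the same equation, and they have the same $\rho(j)$ for $j\ge4$. By Lemma \ref{reset}, the event $G=\{2R(\omega)<\eps_0(\tom)\}$ has positive probability. We work on $G$.

Let $\cK\subset X$ be compact, with $1\le N(\phi)\le k$ and $\|\phi\|_X\le R(\omega)$ for all $\phi\in\cK$. Let $u$ be a solution with $u(0)\in\cK$. Then $\|u(0)\|\le\eps_0(\tom)$, so Lemma \ref{trap}(ii) for $\tom$ applies to $u$. By Lemma \ref{trap}(i) there is also $a\in(0,\tilde r_0)$, depending on $\cK$ but not on $u$, such that
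\be\label{cone}
1\le N((u-b)(t))\le k\qquad\text{for all }b\in\tilde\Sigma_{\tilde r_0}\cup\tilde\cD_a\text{ and }t\ge1 .
\ee
In particular $P_ku(t)\notin\tilde h_t(\bar B_a)$. Thus, for $j\ge4$, the point $P_ku(j)$ lies in the open set
$$
V_j=\tilde h_j(B_{\tilde r_0}\setminus\bar B_a).
$$
Its distance to $\partial V_j$ is at most $C|V_j|^{1/k}$. Every point of $\partial V_j$ has the form $P_kb(j)$ with $b\in\tilde\Sigma_{\tilde r_0}\cup\tilde\Sigma_a$. By \eqref{cone} and Lemma \ref{nod}(iii), there is therefore $b\in\tilde\cW_k$, depending on $u$ and $j$, with
$$
\|u(j)-b(j)\|\le e^{C\rho(j)}|V_j|^{1/k}.
$$
Let $v$ be another solution starting in $\cK$, and choose $b'$ for $v$ in the same way. We have $N(b-b')\le k$ by Lemma \ref{wk}. Applying Lemma \ref{nod}(v) to $z(b-b')$ and $z(u-v)$, we find that
\be\label{thin}
N((u-v)(j+1))>k\quad\Longrightarrow\quad\|u(j)-v(j)\|\le e^{C\rho(j)}|V_j|^{1/k}.
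\ee
The last bound tends to zero, by Lemma \ref{mass} for $\tom$.

(i) Put
$$
Y(\omega)=\sup\{\|u(0)-v(0)\|:\ u,v\in\cB_k,\ N((u-v)(1))>k\},
$$
with $\sup\emptyset=0$. The closure of $\cB_k(0)$ in $X$ does not contain zero, so it is an admissible $\cK$. By \eqref{thin}, $Y(\theta_j\omega)\to0$ on $G$. By recurrence, $Y=0$ almost surely. Applied to all integer shifts, this proves (i) for $u,v\in\cB_k$. Lemma \ref{wk} covers the other cases.

(ii) Neither solution can be zero. Taking $\cK=\{u(0),v(0)\}$, we see that with positive probability the assertion holds for all such pairs which are defined on $[-2,\infty)$ and have $N\le k$ at time $0$. By recurrence we can apply this after an arbitrarily large shift.

(iii) Put $Y'=\dist(P_k\cE_k(0),P_k\cW_k(0))$ and $Z_j^a=\dist(P_k\cW_k(j),P_k\cD_a(j))$. For a constant $a>0$, the variable $Z^a_j$ has the same law as
$$
\dist\big(P_k\cW_k(0),\ \{P_ku(0):u\in\cW_k,\ \|P_ku(-j)\|\le a\}\big).
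$$
This tends to zero, since $P_k\cW_k(0)$ is totally bounded and each $u\in\cW_k$ tends to zero backward. So $Z_j^a\to0$ in probability.

On $G$, Lemma \ref{trap}(ii) for $\tom$ gives $P_k\cE_k(j)\subset P_k\tilde\cW_k(j)$ for $j\ge1$. The same lemma for $\omega$ gives $P_k\tilde\cD_a(j)\subset P_k\cW_k(j)$ for $j\ge1$, if $a$ is small. Hence there are a constant $a>0$ and an event $G'\subset G$ of positive probability on which $Y'(\theta_j\omega)\le Z^a_j(\tom)$ for all $j\ge1$. Conditioning on $\omega$ and using mixing, we obtain
$$
\PP(G')\,\EE\min(Y',1)=\lim_{j\to\infty}\EE\big(1_{G'}\min(Y'(\theta_j\omega),1)\big)=0 .
$$
Thus $Y'=0$ almost surely.
\end{proof}

Let $W^u(\omega)$ be the unstable set of zero, that is, the set of values at time $0$ of the complete solutions which tend to zero as $t\to-\infty$. We can now state our first main result.

\begin{thm}\label{thmA}
Suppose \eqref{f1}-\eqref{f3} hold and $\alpha>0$. Then almost surely
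$$
\cA_\alpha(\omega)=\overline{W^u(\omega)},
$$
and all $\phi,\psi\in\cA_\alpha(\omega)$ satisfy
\be\label{graph}
N(\phi-\psi)\le n,\qquad\|\phi-\psi\|_X\le e^{C\rho(0)}\|P_n(\phi-\psi)\| .
\ee
The attractor is a Lipschitz graph over a compact neighborhood of zero in $E_n$. Its Hausdorff and box-counting dimensions are both equal to $n$.
\end{thm}

\begin{proof}
By Lemma \ref{len}, $\cA_\alpha=\{0\}$ if $n=0$. If $n\ge1$, the same lemma gives $\cA_\alpha=\cE_n(0)$ and $W^u=\cW_n(0)$. Lemmas \ref{key}(i) and \ref{nod}(iii) yield \eqref{graph}. By \eqref{graph} and Lemma \ref{key}(iii), $W^u$ is dense in $\cA_\alpha$. Finally, $P_n\cA_\alpha$ contains $B_{r_0}$ by Lemma \ref{uns}(i).
\end{proof}

\section{Random Equilibria and Connecting Orbits}

Throughout this section we assume, in addition, that $f=f(u)$ does not depend on $x$. Then $u_x$ solves the linearized equation, although not with Dirichlet conditions. Its boundary values yield the following expansion estimate.

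\begin{lem}\label{trans}
Let $k\ge2$ and $s\le t$, and let $u$ be a solution with $N(u)=k$ on $[s-4,t+3]$. Then
$$
\sigma_{k-1}[u](t,s)\ge\frac{\|u(t)\|}{\|u(s)\|}\exp\Big(-C\rho(s)-C\rho(t)+\int_s^te^{-C\rho}\Big).
$$
\end{lem}

\begin{proof}
Let $y=\pm zu$, with the sign chosen so that $y\in O_k^+$, and put $p=y_x$. Since $f(0)=0$, the function $zf(u)$ is continuous in time with values in $H_0^1$. By maximal regularity, $p$ belongs locally to $L^2_tH^2_x\cap H^1_tL^2_x$ and solves $p_t=p_{xx}+f'(u)p$.

By the mean value theorem there are interior points $x_0<\dots<x_k$ with $(-1)^ip(t+2,x_i)>0$. For $1\le i\le k-1$, choose a continuous $\phi_i\ge0$ with $\phi_i(x_i)>0$. Take the supports disjoint and so close to the points $x_i$ that $p(t+2)$ has constant sign on each. Let $\psi$ solve
$$
-\psi_t=\psi_{xx}+f'(u)\psi,\qquad \psi(t+2)=\sum_{i=1}^{k-1}b_i\phi_i,
$$
with Dirichlet conditions, where $(b_i)\ne0$ is chosen so that $P_{k-2}\psi(s-2)=0$. By \eqref{sh} and Proposition \ref{zero} in reversed time, $N(\psi)=k-1$ on $[s-2,t+2]$. So the $b_i$ alternate in sign, and we may assume $b_1>0$. Then $\psi\in O_{k-1}^+$ on $(s-2,t+2)$, and $I(r)=\langle p(r),\psi(r)\rangle$ satisfies $I(t+2)<0$.

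Integration by parts gives
$$
I'(r)=p(r,0)\psi_x(r,0)-p(r,\pi)\psi_x(r,\pi).
$$
The signs of $p(r,\pi)$ and $\psi_x(r,\pi)$ are $(-1)^k$ and $(-1)^{k-1}$. Hence $I'\ge\ell(y)\ell(\psi)>0$, and $I<0$ on $[s,t+2]$. By Lemma \ref{nod}(iii) and (iv),
$$
I'\ge e^{-C\rho}\|y\|_X\|\psi\|\ge e^{-C\rho}|I|\quad\text{on }[s,t],\qquad
|I(s)|\le e^{C\rho(s)}\|y(s)\|\,\|\psi(s)\| .
$$
For $r\in[t,t+1]$ we have $\|y(r)\|\ge e^{-C\rho(t)}\|y(t)\|$ by Lemma \ref{nod}(i), and $\|\psi(r)\|\ge e^{-C\rho(t)}\|\psi(t)\|$ by the energy estimate. Using Lemma \ref{nod}(iv) again, we get
$$
e^{-C\rho(t)}\|y(t)\|\,\|\psi(t)\|\le\int_t^{t+1}I'\le|I(t)|\le|I(s)|\exp\Big(-\int_s^te^{-C\rho}\Big).
$$
Finally, the adjoint version of Lemma \ref{nod}(ii) gives $\|\psi(s)\|\le e^{C\rho(s)}\sigma_{k-1}^{f'(u)}(t,s)\|\psi(t)\|$. Combining these inequalities and cancelling $\|\psi(t)\|$ completes the proof.
\end{proof}

\begin{lem}\label{rep}
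Almost surely the following holds for $1\le k\le n$ and any two distinct solutions $u,v$.
\begin{itemize}
\item[(i)] If $N(u)=k$ and $N(v)\ge k$ for all large $t$, then $N(u-v)\ge k$ at all times after the initial time.
\item[(ii)] If $u,v$ are complete, and $N(u)=N(v)=k>N(u-v)$ near $t=-\infty$, then $u-v\to0$ exponentially as $t\to-\infty$.
\end{itemize}
\end{lem}

\begin{proof}
There is nothing to prove for $k=1$, so let $k\ge2$. Put $r=\|u-v\|/\|u\|$. We claim that there are constants $L_0,\gamma>0$ and an event $G$ of positive probability on which the conditions
\be\label{hyp}
N(u)=k,\quad N(v)\ge k,\quad N(u-v)\le k-1\qquad\text{on }[s_0,L_0]
\ee
imply $r(s)\le e^{\gamma s}$ for $s_0+4\le s\le-5$.

Assume \eqref{hyp} with $s_0\le-9$. By \eqref{low} and Lemma \ref{trans},
$$
r(s)\le r(-5)\exp\Big(C\rho(s)+C\rho(-5)-\int_s^{-5}e^{-C\rho}+\int_s^{-5}e^{C\rho}r^{1/2}\Big).
$$
By the ergodic theorem, the first integral is asymptotic to $2\gamma|s|$ for some $\gamma>0$. By Lemma \ref{boot}, there is a positive random variable $\delta_1$ such that $r(-5)\le\delta_1$ implies the desired bound. This variable depends only on the past of $\omega$.

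By Lemma \ref{nod}(i) and (iii), \eqref{dis} and \eqref{ode}, there is $M$, also depending only on the past, with
$$
r(-5)\le Mr(0),\qquad\|(u-v)(0)\|\le M\|P_{k-1}(u-v)(0)\| .
$$
Choose $\eps>0$ with $M\eps\le1/2$ and $4M^2\eps\le\delta_1$, and take $L$ from Lemma \ref{nod}(vi). Every solution $w$ on $[-2,\infty)$ satisfies $\|w(t)\|_\infty\le e^{a_2t+\alpha\omega(t)}R(\omega)$ for $t\ge0$. So there is $K$, depending only on the past, such that the condition
\be\label{quiet}
a_2t+\alpha\omega(t)\le1-Kt\qquad\text{for }0\le t\le L
\ee
implies $\int_0^L\|f(w)/w-f'(0)\|_\infty\le1/L$ for all such $w$. Given the past, \eqref{quiet} has positive probability. Hence, for a large constant $L_0$, the event $G$ that $L\le L_0$ and \eqref{quiet} holds has positive probability. On $G$, Lemma \ref{nod}(vi) gives
$$
\|(u-v)(0)\|\le M\eps\big(\|u(0)\|+\|v(0)\|\big).
$$
Thus $r(0)\le4M\eps$ and $r(-5)\le\delta_1$. This proves the claim.

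If (i) fails, then the conditions in \eqref{hyp} hold on some half-line $[s_0,\infty)$. For all large $j$ with $\theta_j\omega\in G$, the claim gives $r(s_0+4)\le e^{\gamma(s_0+4-j)}$. So $u(s_0+4)=v(s_0+4)$, contrary to Proposition \ref{zero}. For (ii), apply the claim at one sufficiently negative $j$ with $\theta_j\omega\in G$, and use Lemma \ref{apr}.
\end{proof}

For $1\le k\le n$, let $\Gamma_k^\pm$ be the set of complete solutions which lie in $O_k^\pm$ at all times. We treat the sign $+$; the other case follows on replacing $f(u)$ by $-f(-u)$. The set $\Gamma_k^+\cup\{0\}$ is compact, and $\Gamma_k^+$ is infinite by Lemma \ref{uns}(ii). By Lemmas \ref{key}(i) and \ref{rep}(i), any two distinct $u,v\in\Gamma_k^+$ satisfy $N(u-v)=k$ on $\R$. So $\ell(u-v)$ never vanishes, and the slope $\ell$ orders $\Gamma_k^+$ in a way that does not depend on time. The largest element of $\Gamma_k^+$ therefore defines a random equilibrium $\xi_k^+$. We define $\xi_k^-$ in the same way.

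\begin{lem}\label{sync}
Let $1\le k\le n$. Almost surely, any two solutions $u,v$ which lie in $O_k^+$ for all $t\ge j_0$ satisfy
\be\label{sum}
\sum_{j\ge j_0}e^{K\rho(j)}|\ell(u(j)-v(j))|<\infty\qquad\text{for every }K>0 .
\ee
\end{lem}

\begin{proof}
We use the pair $(\omega,\tom)$ again. By Lemma \ref{uns}(ii), for $0<\eta\le\tilde r_0$ there is a unique $b_\eta\in\tilde\Gamma_k^+$ with $\ell(b_\eta(0))=\eta$. By compactness, $b_\eta$ depends continuously on $\eta$, and $b_\eta(0)\to0$ in $X$ as $\eta\to0$. Put $b=b_{\tilde r_0}$. At time $j$, the slopes of the arc from $b_\eta$ to $b$ fill the interval $[\ell(b_\eta(j)),\ell(b(j))]$. Lemma \ref{mass}, with $\cG=\Gamma_k^+\cap\cW_k$ and $\Pi=\ell$, thus shows that \eqref{sum} holds for the pair $b,b_\eta$.

By Lemma \ref{reset}, with positive probability $R(\omega)$ is less than the distance in $X$ from $b(0)$ to the complement of $O_k^+$. On this event let $u$ be a solution for $\omega$ on $[-2,\infty)$ which lies in $O_k^+$ for $t\ge0$. For small $\eta$, both $b-u$ and $u-b_\eta$ belong to $O_k^+$ at time $0$. By Lemma \ref{rep}(i) their zero numbers cannot drop. Therefore
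$$
\ell(b_\eta(t))<\ell(u(t))<\ell(b(t))\qquad\text{for all }t\ge0 .
$$
Hence, with positive probability, \eqref{sum} holds for all pairs of such solutions. By recurrence we can apply this after an arbitrarily large shift.
\end{proof}

\begin{lem}\label{hypb}
For $1\le k\le n$ we have $\lambda_k(\xi_k^\pm)<0$. If $k\ge2$, then $\lambda_{k-1}(\xi_k^\pm)>0$.
\end{lem}

\begin{proof}
Let $\xi=\xi_k^+$. By recurrence, $\limsup_{j\to\infty}\|\xi(j)\|>0$. So for $k\ge2$, Lemma \ref{trans} gives $\lambda_{k-1}(\xi)\ge\EE e^{-C\rho(0)}>0$.

Take $v\in\Gamma_k^+$ different from $\xi$. Since $N(\xi-v)=k$ on $\R$, Lemma \ref{nod}(iii) and (iv) and the maximum principle give
\be\label{slope}
\|(\xi-v)(t)\|_\infty\le e^{C\rho(j)}|\ell((\xi-v)(j))|\qquad\text{for }j\le t\le j+1 .
\ee
By \eqref{sum}, the distortion $D(j,0)$ of this pair is bounded. By \eqref{low} and \eqref{sum}, $e^{K\rho(j)}\sigma_k[\xi](j,0)\to0$ for every $K$. Put
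$$
A(i,j)=\log\sigma_k[\xi](j,i)+C\rho(j)\qquad\text{for integers }i<j .
$$
For large $C$ this is subadditive by \eqref{sub}, and $A(0,j)\to-\infty$ almost surely. Choose $l\ge1$ such that the event $G=\{A(0,j)\le-1\text{ for all }j\ge l\}$ has positive probability. From the positive integers $i$ with $\theta_i\omega\in G$, keep every $l$-th one, and call these $i_1<i_2<\cdots$. Then $i_m/m\to l/\PP(G)$ and $A(0,i_m)\le A(0,i_1)-(m-1)$. Consequently $\lambda_k(\xi)\le-\PP(G)/l<0$.
\end{proof}

We say that a complete solution $u$ \emph{connects} $\zeta$ to $\zeta'$ if $u-\zeta\to0$ as $t\to-\infty$ and $u-\zeta'\to0$ as $t\to\infty$, exponentially in $X$. An \emph{invariant measure} is an invariant probability measure of the skew product on $\Omega\times H$ with marginal $\PP$. Our second main result is the following.

\begin{thm}\label{thmB}
Suppose \eqref{f1}-\eqref{f3} hold, $f$ does not depend on $x$, and $\alpha>0$.
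\begin{itemize}
\item[(i)] Up to null sets, \eqref{eq} has exactly $2n+1$ random equilibria, namely $0$ and $\xi_k^\pm\in O_k^\pm$ for $1\le k\le n$. Every invariant measure is a convex combination of the Dirac measures on them. The equilibrium $\xi_k^\pm$ has $k-1$ positive Lyapunov exponents, and all its other exponents are negative.
\item[(ii)] Almost surely, every solution converges exponentially in $X$ to one of these equilibria as $t\to\infty$. The limit is $\xi_k^\pm$ if the solution eventually stays in $O_k^\pm$ with $k\le n$, and is $0$ otherwise.
\item[(iii)] Almost surely, every complete solution other than these equilibria connects either $0$ to some $\xi_k^\pm$, or some $\xi_l^\pm$ to some $\xi_k^\pm$ with $k<l$. All these connections exist, for every choice of the signs.
\end{itemize}
\end{thm}

\begin{proof}
(ii) A nonzero solution $u$ eventually stays in one set $O_k^\pm$. If $k>n$, we use Lemma \ref{len}. Let $k\le n$, let the sign be $+$, and suppose $u\ne\xi:=\xi_k^+$. By Lemma \ref{rep}(i), $N(u-\xi)\ge k$ at all times. If $N(u-\xi)=k$ eventually, then $\|(u-\xi)(j)\|\to0$ by \eqref{sum} and the estimate \eqref{slope}. Otherwise the same conclusion follows from Lemma \ref{key}(ii). Let $\delta_\xi$ be the variable of Lemma \ref{loc}(i) for $\xi$ and $k$, which exists by Lemma \ref{hypb}. By recurrence,
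\be\label{enter}
\|(u-\xi)(j)\|<\delta_\xi(\theta_j\omega)\qquad\text{for arbitrarily large }j .
\ee
Lemma \ref{loc}(i) now gives exponential convergence.

(i) By (ii), the distance from a solution to the nearest of the $2n+1$ equilibria tends to zero. Under an invariant measure this distance is stationary, so it vanishes. The weights of the equilibria are constant by ergodicity. This also shows that there is no other random equilibrium. The exponents are given by Lemma \ref{hypb}.

(iii) Let $u\ne0$ be complete. By Lemma \ref{len}, near $-\infty$ it stays in one set $O_k^\pm$ with $k\le n$, say in $O_k^+$. So $u\in\cE_k$. If $u\in\cW_k$, then by (ii) it connects $0$ to a nonzero equilibrium. Suppose that $u\in\cB_k$ and $u\neq\xi:=\xi_k^+$. We claim that
\be\label{less}
N(u-\xi)<k\qquad\text{on }\R .
\ee
Assume instead that $N((u-\xi)(s+1))\ge k$ for some $s$. Let $\delta$ be as in Section 5. By Lusin's theorem there is a compact set $\Lambda\subset\Omega$ of positive probability on which the functions $\delta$, $\xi\circ\theta_j$ and $\delta_\xi\circ\theta_j$, $j\ge0$, are all continuous. We may assume that $\delta>0$ on $\Lambda$, and that \eqref{enter} holds there for every element of $\Gamma_k^+$.

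Choose integers $\tau_i\to-\infty$ with $\theta_{\tau_i}\omega\in\Lambda$. Along a subsequence, $\theta_{\tau_i}\omega\to\omega_*\in\Lambda$, and $u(\tau_i+\cdot)$ converges to a complete solution $u_*$ for $\omega_*$. Since $u\in\cB_k$, we have $\|u_*(0)\|\ge\delta(\omega_*)>0$. So $u_*$ belongs to $\Gamma_k^+$ for $\omega_*$, and it satisfies the strict inequality in \eqref{enter} for some $j$. By continuity, $\|(u-\xi)(\tau_i+j)\|<\delta_\xi(\theta_{\tau_i+j}\omega)$ for large $i$. Lemma \ref{loc}(i) then gives
$$
\|(u-\xi)(s)\|\le e^{-\gamma(s-\tau_i-j)}\to0 ,
$$
a contradiction. This proves \eqref{less}. By Lemma \ref{rep}(ii), $u$ converges to $\xi$ as $t\to-\infty$. By Lemma \ref{rep}(i), $N(u)<k$ eventually. So the forward limit of $u$ is a nonzero equilibrium with fewer than $k$ nodal intervals.

It remains to construct the connections. Lemma \ref{uns}(ii) with $\zeta=0$ provides elements of $\Gamma_k^\pm$ which connect $0$ to $\xi_k^\pm$. For the others we use an observation. If $\zeta$ and $\zeta'$ are distinct random equilibria, then $N(\zeta-\zeta')$ is stationary and monotone, hence constant. So $\zeta-\zeta'$ stays in one set $O_i^\pm$. If $u-\zeta\to0$ in $X$ in one time direction, then by recurrence $u-\zeta'$ visits this same set at arbitrarily distant times in that direction.

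Let $\zeta$ be $\xi_l^+$ or $\xi_l^-$, and let $k<l$. Take a solution $v$ with $N(v)=l$ on $\R$ which connects $0$ to $\zeta$. By the observation, $\xi_k^\pm-v$ visits $O_k^\pm$ at arbitrarily negative times. By Lemma \ref{rep}(i) it stays there on $\R$. The observation at $+\infty$ now gives
\be\label{diff}
\xi_k^\pm-\zeta\in O_k^\pm\qquad\text{for all }k<l .
\ee
Since $\lambda_k(\zeta)\ge\lambda_{l-1}(\zeta)>0$, Lemma \ref{uns}(ii) gives a complete solution $u$ which tends to $\zeta$ backward and satisfies $u-\zeta\in O_k^+$ on $\R$. It is nonzero, and $N(u)<l$ eventually by Lemma \ref{rep}(i). So it converges forward to some $\xi_i^\pm$ with $i<l$. By \eqref{diff} and the observation, $u-\zeta$ visits the corresponding set $O_i^\pm$. Hence the limit is $\xi_k^+$. The connection from $\zeta$ to $\xi_k^-$ is obtained in the same way.
\end{proof}

\section{Failure of Lower Semicontinuity}

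We finally return to the limit $\alpha\to0$. Let $\cA_0$ be the global attractor of \eqref{eq} with $\alpha=0$. The equation depends on the noise only through $\alpha\omega$. So the compactness following Lemma \ref{apr} gives
$$
\dist(\cA_\alpha(\omega),\cA_0)\to0\qquad\text{as }\alpha\to0,
$$
which is the upper semicontinuity of \cite{wan1} in the present setting. The opposite semidistance behaves differently.

\begin{thm}\label{thmC}
Suppose \eqref{f1}-\eqref{f3} hold, and $N(\phi-\psi)>n$ for some $\phi,\psi\in\cA_0$. The latter is true whenever the Hausdorff dimension of $\cA_0$ exceeds $n$. Then there is a constant $\eta>0$ such that, for every sequence of positive numbers $\alpha_i\to0$,
$$
\liminf_{i\to\infty}\dist(\cA_0,\cA_{\alpha_i}(\omega))\ge\eta\qquad\text{almost surely.}
$$
\end{thm}

\begin{proof}
If $N(\phi-\psi)\le n$ for all $\phi,\psi\in\cA_0$, then by invariance and Lemma \ref{nod}(iii) the set $\cA_0$ is a Lipschitz graph over a subset of $E_n$. Its dimension is then at most $n$. This proves the remark on the dimension.

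Now fix $\phi,\psi\in\cA_0$ with $N(\phi-\psi)>n$. Since $\rho(0)\to1$ as $\alpha\to0$, Lemma \ref{apr} shows that, for large $i$, the sets $\cA_{\alpha_i}(\omega)$ lie in a fixed deterministic ball of $X$. On this ball, convergence in $H$ implies uniform convergence. The condition $N>n$ is open in the uniform norm. So there is $\eta>0$ such that $N(\phi'-\psi')>n$ for all $\phi',\psi'$ in the ball with $\|\phi'-\phi\|<\eta$ and $\|\psi'-\psi\|<\eta$. By \eqref{graph}, $\cA_{\alpha_i}(\omega)$ almost surely contains no such pair.
\end{proof}

As an example, take
$$
f(u)=5u+\beta u^3-u^5 ,
$$
for which $n=2$ regardless of $\beta$. Given $m\ge2$, the energy of the deterministic equation on $(0,\pi/m)$ has a negative minimum when $\beta$ is large. It then has a positive minimizer, and odd reflection produces an equilibrium on $(0,\pi)$ with $m$ nodal intervals. By Sturm comparison with its derivative, this equilibrium has Morse index at least $m-1$. So the dimension of $\cA_0$ tends to infinity as $\beta\to\infty$. Yet for every $\beta$ and every $\alpha>0$, the random attractor has dimension two and contains exactly five random equilibria.

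\end{document}
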